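\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bs}{\bar s}
\newcommand{\bt}{\bar t}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{{\cal H}}
\newcommand{\GG}{{\cal G}}
\begin{document}
\sloppy
\thispagestyle{empty}

\mbox{}\\
Claude. Autonomous unpublished manuscript\\

\vspace*{\fill}
\begin{center}
{\LARGE\bf The nonsinglet twist-3 evolution of $g_2$}\\

\vspace{2mm}
{\LARGE\bf for $x_{Bj}\to1$ at finite $N_c$}
\end{center}
\vspace*{\fill}
\begin{abstract}
\noindent
The leading order evolution of the nonsinglet twist-3 part of
$g_2(x_{Bj},Q^2)$ is studied for $x_{Bj}\to1$ without expanding in $1/N_c$.
In this limit it is generated by a self-adjoint operator in one momentum
fraction. At $N_c=\infty$ the coefficient function of $g_2$ is an eigenvector
of this operator. We prove that it is a cyclic vector for every finite
$N_c\ge2$. Therefore $g_2$ obeys no finite system of
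Gribov-Lipatov-Altarelli-Parisi equations, not even for $x_{Bj}\to1$. Instead,
the $Q^2$-dependence of its high moments determines uniquely the whole
quark-gluon profile on which they depend.
\end{abstract}
\vspace*{\fill}
\newpage

\section{Introduction}

Twist-3 quark-gluon correlation functions have now been fitted to data using
their complete leading order evolution \cite{VPR}. At a fixed scale the
structure function $g_2$ measures only one projection of such a function. It is
therefore important to know whether this projection evolves on its own and, if
not, how much more its scaling violations reveal.

The one-loop kernels were obtained in \cite{BKL,BB,GMR}. Ali, Braun and Hiller
\cite{ABH} found a closed Gribov-Lipatov-Altarelli-Parisi (GLAP) equation for
the nonsinglet twist-3 part of $g_2$ in two limits, $N_c\to\infty$ and
$x_{Bj}\to1$. Geyer, M\"uller and Robaschik \cite{GMR} arrived at both
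reductions from their extended GLAP equation. They also remarked that deep
inelastic scattering alone does not supply the initial values of the general
solution. Later the large-$N_c$ problem was shown to be integrable
\cite{BDM,DKM}.

The closest earlier work on finite $N_c$ is that of Braun, Korchemsky and
Manashov \cite{BKM1}. They computed the first $1/N_c^2$ correction to the lowest
anomalous dimension and noticed that its large-spin limit disagrees with
\cite{ABH,GMR}. They found numerically and semiclassically that the higher
levels contribute weakly, and they proposed an improved, approximate GLAP
kernel. That an exact GLAP equation is not to be expected was stressed in
\cite{BKM2}.

Here we treat the limit $x_{Bj}\to1$, i.e.\ large spin, exactly in $N_c$. We
prove that for every finite $N_c\ge2$ no component of the limiting evolution
decouples from $g_2$. It follows that the anomalous dimensions present in $g_2$
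fill a half-line at large spin, so that no finite system of GLAP equations is
exact. It also follows that the initial value of the limiting evolution, an
arbitrary function of the gluon momentum fraction, is fixed by $g_2$ alone.
Finally we bound the error of the kernel of \cite{BKM1} in this limit.

The limiting kernel itself is known from subleading currents in soft-collinear
effective theory \cite{SCET} and from the $B$-meson distribution amplitude. In
the latter case it was diagonalized at $N_c=\infty$ \cite{BMO} and related to
the large-spin limit of light operators \cite{BJM}. The idea of recovering a
hidden variable from evolution appears in \cite{Fre} for skewed distributions.
Throughout we work at leading order with massless quarks.

\section{Twist-3 operators of definite spin}

Let $D(x_1,x_2,x_3)$ be the C-even nonsinglet correlation function of
\cite{BKM2}, supported in the hexagon $x_1+x_2+x_3=0$, $|x_i|\le1$. The label 2
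denotes the gluon. A local operator of spin $n=N+3$ corresponds to a polynomial
$P$ of degree at most $N$, with the matrix element
\begin{equation}
\langle P\rangle_N=\int dx_1dx_3\,x_3^N P(s)\,D,\qquad
s=-\frac{x_1}{x_3},\quad \bs=1-s=-\frac{x_2}{x_3}.
\end{equation}
For odd $n$ the twist-3 part of the $n$-th moment of $g_2$ is, up to a known
nonzero factor (Eqs.~(2.19) and (2.22) of \cite{BKM2}),
\begin{equation}
G_N=\langle\Phi_N\rangle_N,\qquad
\Phi_N(s)=\sum_{m=0}^N\Big(1-\frac{m}{N+1}\Big)s^m .
\end{equation}
Since $N$ is even, we may take $D$ to be even under $x_i\to-x_i$.

We put $\eps=1/N_c^2$, $S_k=\sum_{j=1}^k1/j$ and
$\tau=N_c\int_{Q_0^2}^{Q^2}(d\mu^2/\mu^2)\,\alpha_s/4\pi$. Evolution from
$Q_0^2$ to $Q^2$ replaces $P$ by $e^{-\tau\Gamma_N}P$, where (Eqs.~(5)--(7) of
\cite{BKM1})
\begin{align}
\Gamma_N={}&V(k_{12})+U(k_{23})-\tfrac32\nonumber\\
&-\eps\Big[K(k_{12})-\frac{(-1)^{k_{23}}}{k_{23}+2}
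+S_{k_{13}}+S_{k_{13}+2}-\tfrac32\Big],\label{Gamma}
\end{align}
\[
V(k)=S_k+S_{k+3},\quad U(k)=S_{k+1}+S_{k+2},\quad
K(k)=\frac{2(-1)^k}{(k+1)(k+2)(k+3)} .
\]
The operator $k_{ij}$ is the conformal spin of the pair $(ij)$ minus its lowest
value. The quarks are labelled such that $\Phi_N$ is the ground state of $V+U$;
its eigenvalue is $S_{N+2}+S_{N+3}+1$ \cite{ABH,DKM,BKM1}. The eigenvectors of
$k_{12}$, $k_{23}$ and $k_{13}$ with eigenvalue $k=0,\dots,N$ are
\begin{equation}\label{bases}
x_3^Np_k(-x_1/x_3),\qquad x_1^Np_k(-x_3/x_1),\qquad x_2^Nq_k(-x_3/x_2),
\end{equation}
where $p_k$ and $q_k$ are the orthonormal polynomials on $[0,1]$ for the weights
$s\bs^2$ and $s\bs$.

The $k_{ij}$, and hence $\Gamma_N$, are self-adjoint in the conformal scalar
product. This is the integral of the conformal polynomials over the simplex
$x_1+x_2+x_3=1$ with the weight $x_1x_2^2x_3$ \cite{BKM1}. The first vector in
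(\ref{bases}) is a multiple of the forward limit of
\[
(x_1+x_2)^k\,p_k\Big(\frac{x_1}{x_1+x_2}\Big)\,P_{N-k}^{(2k+4,1)}(2x_3-1).
\]
The second is its mirror image, and for the third the Jacobi indices are
$(2k+3,2)$. Dividing the Jacobi norm by the square of the leading coefficient
and dropping a common factor, we get the squared norms $r_k$, $r_k$ and
$\tilde r_k$ of the vectors (\ref{bases}):
\begin{equation}\label{norms}
\begin{split}
r_k&=\frac{(N-k)!\,(N-k+1)!\,(N+k+4)!\,(N+k+5)!}{N!\,(N+1)!\,(N+4)!\,(N+5)!},\\
\tilde r_k&=\frac{N-k+2}{N+k+4}\,r_k .
\end{split}
\end{equation}
At fixed $k$ they tend to 1. From $k-1$ to $k$ they grow at least by the factor
$1+k/N\ge2^{k/N}$, so that $r_k,\tilde r_k\ge\frac12\,2^{k^2/2N}$.

By means of $x_3^Np_k\mapsto\sqrt{r_k}\,p_k$ we embed the operators of each spin
isometrically into the space
\[
\HH=L^2\big([0,1],\,s\bs^2ds\big),
\]
whose scalar product is written $(\cdot,\cdot)$. The squared components of
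$\Phi_N$ are proportional to $(N+k+5)(N-k+1)/[(k+1)(k+2)(k+3)]$ (Eqs.~(30) and
(31) of \cite{BKM1}). Each component converges, because $\Phi_N(s)$ increases to
$1/\bs$. The squared components are then bounded by $C(k+1)^{-3}$, and we obtain
\begin{equation}\label{Phi}
\Phi_N\to\Phi=1/\bs\qquad\mbox{in the norm of }\HH .
\end{equation}

\section{The evolution kernel for $x_{Bj}\to1$}

We subtract the universal logarithm,
\begin{equation}
H_N=\Gamma_N-\lambda_N,\qquad
\lambda_N=(1-\eps)\big(2\ln N+2\gamma_E-\tfrac32\big).
\end{equation}
The ground state energy quoted above and $k_{13}\le N$ show that the $H_N$ have
a common lower bound. We claim that on every fixed polynomial they converge to
\begin{equation}\label{H}
H=V+\ln\bs-\eps\,(K+\ln s),\qquad Vp_k=V(k)p_k,\quad Kp_k=K(k)p_k .
\end{equation}

To see this, put $\Lambda=k_{23}(k_{23}+4)/N^2$ and
$\tilde\Lambda=k_{13}(k_{13}+3)/N^2$. The Jacobi differential equation and the
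sum rule for the two-particle Casimir operators give
\begin{align*}
N^2\Lambda\,s^m&=(N-m)\big[(N-m+4)s^m-(N-m+1)s^{m+1}\big],\\
N^2(\Lambda+\tilde\Lambda)&=N(N+6)-k_{12}(k_{12}+4).
\end{align*}
Thus the uniformly bounded operators $\Lambda$ and $\tilde\Lambda$ converge
strongly to $\bs$ and $s$, and so do continuous functions of them. For
$k_{23},k_{13}\ge\delta N$ the corresponding terms of $H_N$ approach
$\ln\Lambda$ and $-\eps\ln\tilde\Lambda$ uniformly.

It remains to estimate the region $k<\delta N$. From Rodrigues' formula and
(\ref{norms}), the probabilities of $k_{23}=k$ and of $k_{13}=k$ in the state
$p_0$ are $N!\,(N+1)!/[(N+4)!\,(N+5)!]$ times
\begin{align*}
&24(k+1)(k+2)^3(k+3)(N-k+1)(N+k+5),\\
&12(2k+3)(k+1)(k+2)(N-k+1)(N-k+2)(N+k+4)(N+k+5),
\end{align*}
respectively. Both probabilities are at most $C(k+1)^3/N^4$. The same holds for
each fixed $p_j$, since it arises from $p_0$ by a polynomial in $\Lambda$, or in
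$\tilde\Lambda$, with convergent coefficients. So this region contributes
$O(\delta^4\ln^2\delta)$ to the squared norm, and the claim follows.

The operators $V$ and $K$ have the integral form
\begin{align}
(V\varphi)(s)={}&\tfrac{11}6\varphi(s)
+\int_0^s dt\,\frac ts\Big[\frac1{s-t}+1+\bt\,\Big]
 \big(\varphi(s)-\varphi(t)\big)\nonumber\\
&+\int_s^1dt\,\frac{\bt^2}{\bs^2}\Big[\frac1{t-s}+1+\bs\Big]
 \big(\varphi(s)-\varphi(t)\big),\label{V}\\
(K\varphi)(s)={}&\frac1s\int_0^1dt\,\bt^2\,\Theta(s,t)\,\varphi(t),\qquad
\Theta=1-\max\Big(0,1-\frac{st}{\bs\bt}\Big)^2.\label{K}
\end{align}
Indeed, these kernels are symmetric in $\HH$. The singular terms in (\ref{V})
preserve the degree of a polynomial and have the eigenvalues
$S_{k+1}+S_{k+2}-\frac52$. The regular kernel is twice the Green function of the
Jacobi operator $(k+1)(k+3)$ and contributes $\frac23-2/[(k+1)(k+3)]$. The
operator (\ref{K}) maps $s^k$ to $K(k)(1-\bs^{k+1})/s$.

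Elementary integration yields $(V+\ln\bs)\Phi=\Phi$ and
$K\Phi=(1+s\ln s/\bs)\Phi$. Therefore
\begin{equation}\label{HPhi}
H\Phi=(1+\eps\omega)\Phi,\qquad \omega(s)=-\frac{\ln s}{1-s}-1>0\quad(0<s<1).
\end{equation}
The off-diagonal kernel of $H$ is negative and $\Phi$ is positive. Writing
$\varphi=F\Phi$, the form of $H-1-\eps\omega$ is then an integral of
$(F(s)-F(t))^2$ with a positive weight. Hence
\begin{equation}\label{lower}
H\ge1+\eps\omega .
\end{equation}

We shall also use the variable $y=\ln(s/\bs)$ and the unitary map
$\varphi\mapsto s\bs^{3/2}\varphi$ of $\HH$ onto $L^2(dy)$. Let $p=-id/dy$ and
\begin{equation}
\kappa(p)=\psi(\tfrac32+ip)+\psi(\tfrac32-ip)+2\gamma_E,\qquad
m(\Delta)=\frac{e^{-3|\Delta|/2}}{1-e^{-|\Delta|}} .
\end{equation}
The operator $\kappa(p)$ is the limit $\delta\to0$ of $-2\ln\delta$ minus the
convolution with $m$ over $|\Delta|>\delta$. With the same cutoff in (\ref{V})
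we find
\begin{equation}\label{Hy}
H=\kappa(p)-(1+\eps)\ln s-R .
\end{equation}
The kernel $R$ is symmetric, and for $\Delta=y(s)-y(t)>0$ it reads
\begin{equation}\label{R}
\begin{split}
R&=\Big(\sqrt{s/t}-1\Big)m(\Delta)+(1+\bt)\,\frac{t\,\bs^{3/2}}{\bt^{1/2}}
+\eps(\bs\bt)^{3/2}\Theta ,\\
0&\le R\le4\,\bt\,e^{-3\Delta/4}.
\end{split}
\end{equation}
The bound follows from $t\bs=s\bt e^{-\Delta}$, $s-t=s\bt(1-e^{-\Delta})$ and
$\Theta\le2(st/\bs\bt)^{3/4}$.

Thus $R$ is bounded. Since $\kappa$ is Lipschitz, cutting off and mollifying
shows that $H$ is essentially self-adjoint on $C_0^\infty$. The $C^1[0,1]$ norm
of $\varphi$ dominates its graph norm, so the polynomials form a core as well.
Convergence on a core implies strong resolvent convergence \cite{Kato}. Because
of the common lower bound, we conclude that
\begin{equation}\label{strong}
e^{-\tau H_N}\Phi_N\to e^{-\tau H}\Phi\qquad(\tau\ge0).
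\end{equation}

\section{Definition of the threshold distribution function}

Let the input $D$ at $Q_0^2$ be integrable. We assume that, for some $a>1/2$,
\begin{equation}\label{class}
|D|\le C\prod_{i=1}^3(1-|x_i|)^a
\end{equation}
near the boundary of the hexagon, and that the limit
\begin{equation}\label{profile}
d(s)=\lim_{x\to1}\frac{D(-sx,-\bs x,x)}{(1-x)^a}
\end{equation}
exists for almost all $s\in(0,1)$. The threshold distribution $d$ describes the
interference between a quark carrying the whole momentum and a quark-gluon pair
sharing it in the ratio $s:\bs$. By (\ref{class}), $\varphi_d=d/(s\bs^2)$ belongs
to $\HH$. We show that, with $\nu_N=2\Gamma(a+1)N^{-a-1}$,
\begin{equation}\label{limit}
\GG(\tau)\equiv\lim_{N\to\infty}\frac{e^{\tau\lambda_N}G_N(Q^2)}{\nu_N}
=(\Phi,e^{-\tau H}\varphi_d).
\end{equation}

For a fixed polynomial $P$, dominated convergence gives
$\langle P\rangle_N/\nu_N\to(P,\varphi_d)$. Here the region $s\notin[0,1]$ has
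width $2(1-|x_3|)$ and is suppressed by $1/N$. In view of (\ref{strong}) it is
enough to show that the functionals $\langle\cdot\rangle_N/\nu_N$ have bounded
norms.

Consider first the sectors in which $|x_3|$ is the largest fraction. Their
contribution has the components $r_k^{-1/2}\int_0^1ds\,p_kD_N$, where
$D_N(s)=2\int_0^1dx\,x^{N+1}D(-sx,-\bs x,x)$. From $|p_k|\le C(k+1)^{5/2}$ and the
lower bound on $r_k$, any part of $D_N$ contributes at most $CN^{3/2}$ times its
$L^1$ norm. The interior of the hexagon is therefore negligible, and for the rest
\[
|D_N|\le C\nu_N(s+1/N)^a(\bs+1/N)^a .
\]
The intervals $s<1/N$ and $\bs<1/N$ contribute $O(\nu_NN^{1/2-a})$. On the
remaining interval Bessel's inequality bounds the squared norm by
$C\nu_N^2\int_0^1ds\,s^{2a-1}\bs^{2a-2}$, which is finite. The other sectors are
treated in the same way in the other two bases (\ref{bases}). This proves
(\ref{limit}).

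The evolved threshold distribution is $d(s,\tau)=s\bs^2e^{-\tau H}\varphi_d$,
and (\ref{HPhi}) gives the exact relations
\begin{equation}\label{exact}
\GG=\int_0^1\frac{ds}{\bs}\,d(s,\tau),\qquad
\frac{d\GG}{d\tau}=-\GG-\frac1{N_c^2}\int_0^1\frac{ds}{\bs}\,\omega(s)\,d(s,\tau).
\end{equation}
Without the last term this is a GLAP equation of the type given in
\cite{ABH,GMR}, with the anomalous dimension $4C_F(\ln N+\gamma_E)-3C_F+N_c$ in
units of $\alpha_s/4\pi$.\footnote{The $x\to1$ equation of \cite{GMR} is printed
with $C_A$ instead of $C_A/2$ in the $\delta$-term. The value of this constant
plays no role below.} However, $\omega$ vanishes only at zero gluon momentum,
and the last term is not suppressed by a power of $1-x_{Bj}$.

\section{Absence of decoupled eigenfunctions}

Our main result is the following statement.
\begin{quote}\em
For $0<\eps\le1/4$, i.e.\ for every finite $N_c\ge2$, the vector $\Phi$ is cyclic
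for $H$: the vectors $e^{-\tau H}\Phi$, $\tau\ge0$, span a dense subspace of
$\HH$.
\end{quote}
In this section we prove that no eigenvector of $H$ is orthogonal to $\Phi$.
The continuous spectrum is treated in the next section. The method is a virial
argument, as for Schr\"odinger operators \cite{Wei}, applied after a
transformation of Darboux type which removes the large-$N_c$ ground state.

Let $H\varphi=E\varphi$ with $\varphi\in\HH$ real and $(\Phi,\varphi)=0$. Since
$\eps\neq0$, Eq.~(\ref{HPhi}) gives the second condition
$(\omega\Phi,\varphi)=0$. We define
\begin{equation}
\chi(s)=\int_0^sdt\,t\bt\,\varphi(t),\qquad u=\frac{\chi}{\sqrt{s\bs}} .
\end{equation}
Then $\chi(1)=0$ and $\int ds\,\chi'^2/s=\|\varphi\|^2$, where a prime denotes
$d/ds$. Hence $\chi=o(s)$ at $s=0$ and $\chi=o(\bs^{1/2})$ at $s=1$. Hardy's
inequality gives $\int ds\,\chi^2/(s^3\bs^2)<\infty$. Therefore $u/\sqrt s$ and
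$du/dy$ lie in $L^2(dy)$.

To find the equation for $u$, take a smooth function $F$. By (\ref{V}) and
$(V+\ln\bs)\Phi=\Phi$,
\[
\bs\,(V+\ln\bs)\frac F\bs=F(s)+\int_0^1dt\,\Big[\frac1{|s-t|}+j(s,t)\Big]
\big(F(s)-F(t)\big).
\]
Here $j=-1/\bt-\bs\bt/s$ for $t<s$ and $j=\bt-t/\bs$ for $t>s$, so that
$\int dt\,j=\ln\bs-1$. The derivative of the right-hand side is
\begin{equation}\label{Darboux}
(3+\ln\bs)F'(s)+\int_0^1dt\,\min\Big(\frac ts,\frac\bt\bs\Big)^2
\Big[\frac{F'(s)-F'(t)}{|s-t|}-\frac12F'(t)\Big].
\end{equation}
On the function $(s\bs)^{3/2}F'$ of $y$ this is the symmetric operator
$\kappa(p)-\ln s-M$, where $M$ has the kernel $\frac12t\bs\,e^{-\Delta/2}$ for
$s>t$. We now test the eigenvalue equation with $F/\bs$, $F'\in C_0^\infty(0,1)$,
and integrate by parts. The result is
\begin{equation}\label{ueq}
\big[\kappa(p)-(1+\eps)\ln s-M-E\big]u+\eps\frac{Z}{\sqrt{s\bs}}=0,
\end{equation}
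\[
Z(s)=\int_0^sdt\,\Big[\frac{\chi}{t}-t\bt\,K\varphi\Big],\qquad
Z(1)=(\omega\Phi,\varphi)=0 .
\]

It is convenient to introduce
\begin{equation}
\eta=\int_0^sdt\,\frac\chi{\bt^2},\quad \zeta=\int_0^sdt\,\eta,\quad
w=\bs\eta,\quad b=\frac w{s^2},\quad I=\int_s^1dt\,\frac bt ,
\end{equation}
so that $\chi=\bs^2\zeta''=w+\bs w'$. In this section a tilde denotes the
reflection $s\to\bs$. By (\ref{K}),
$s\bs K\varphi=\int dt\,(\bs\bt\Theta/t)\chi'(t)$. The $t$-derivative of this
kernel is $-s^2/(\bs\bt^2)$ for $t<\bs$ and $-\bs/t^2$ for $t>\bs$. Hence
\[
s\bs K\varphi=\frac{s^2}{\bs}\,\eta(\bs)
+\bs\int_{\bs}^1dt\,\frac{\bt^2}{t^2}\,\eta'(t)=2\bs\tilde I,
\qquad Z'=\frac\chi s-2\bs\tilde I .
\]
At $s=0$ we have $w=o(s^2)$, $\zeta=o(s^3)$ and $I=O(\ln s)$. At $s=1$ we have
$w=o(\bs^{1/2})$, $\zeta=O(1)$ and $I=o(\bs^{3/2})$. Moreover $Z=O(s\bs)$. These
estimates remove all boundary terms in the following partial integrations.

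We multiply (\ref{ueq}) by $2\,du/dy$ and integrate over $y$. The terms
$\kappa(p)$ and $E$ are translation invariant and drop out. With $ds/dy=s\bs$ we
obtain the virial identity
\begin{equation}\label{virial}
A_0+\eps A_1=0,
\end{equation}
where (unspecified integrals are over $s\in[0,1]$)
\begin{align}
A_0&=\int\frac{\chi^2}{s^2\bs}
+\int\frac{\chi(s)}{s^2}\int_0^sdt\,\frac{\bt-s}{\bt^2}\,\chi(t),\label{A0}\\
A_1&=\int\frac{\chi^2}{s^2\bs}
+\int\Big[\frac{2\chi'}{s\bs}-\frac{(1-2s)\chi}{s^2\bs^2}\Big]Z .\label{A1}
\end{align}
The common first term is
\begin{equation}\label{first}
\int\frac{\chi^2}{s^2\bs}
=\int\Big[\frac{\bs w'^2}{s^2}+\frac{2w^2}{s^3}+\frac{w^2}{s^2\bs}\Big].
\end{equation}
The inner integral in (\ref{A0}) equals $(1-2s)\zeta'+\zeta$. The second term of
$A_0$ is therefore $\int[\bs(1-2s)\zeta'^2/s^3+(3-2s)\zeta^2/s^4]$, and
\begin{equation}\label{A0res}
A_0=\int\Big[\frac{\bs w'^2}{s^2}+\frac{3w^2}{s^3}
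+\frac{(3-2s)\zeta^2}{s^4}\Big]\ \ge\ \frac94\int b^2 .
\end{equation}
The inequality follows from
\[
0\le\int\frac{\bs}{s^2}\Big(w'-\frac{3w}{2s}\Big)^2
=\int\Big[\frac{\bs w'^2}{s^2}+\frac{3w^2}{4s^3}-\frac{9w^2}{4s^4}\Big].
\]

The bracket in (\ref{A1}) equals $-T'$, where $T=2I-2w'/s-w/(s^2\bs)$. The second
term of $A_1$ is thus $\int TZ'$, which consists of the two pieces
\begin{align*}
\int\frac\chi s\,T&=\int\Big[(1+2s)I^2+\frac{2\bs w^2}{s^4}
-\frac{2\bs w'^2}{s^2}-\frac{2w^2}{s^3}-\frac{3w^2}{2s^4}
-\frac{w^2}{s^3\bs}\Big],\\
-2\int\bs\tilde I\,T&=\int\big[-2I\tilde I+6b\tilde I-2b\tilde b\,\big].
\end{align*}
In the second line we symmetrized under $s\to\bs$. Adding (\ref{first}) and
(\ref{A0res}), the derivatives of $w$ cancel:
\begin{equation}\label{sum}
A_0+A_1=\int\Big[\frac{(3-2s)\zeta^2}{s^4}+(1+2s)I^2+\frac{b^2}2
-2I\tilde I+6b\tilde I-2b\tilde b\Big].
\end{equation}
From $sI'=-b$ we get $\int I^2=2\int Ib$, so $c=I-b$ satisfies
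$\int c^2=\int b^2$. The last three terms of (\ref{sum}) equal
$2\int(b\tilde b+b\tilde c-c\tilde c)\ge-6\int b^2$. Consequently
$A_0+A_1\ge-\frac{11}2\int b^2$, and (\ref{virial}) gives
\begin{equation}
0=(1-\eps)A_0+\eps(A_0+A_1)\ \ge\ \frac{9-31\eps}4\int b^2 .
\end{equation}
For $\eps\le1/4$ the coefficient is positive. Hence $b=0$, and so $\varphi=0$.

\section{Solution of the inverse problem}

Let $\Pi$ project onto the orthogonal complement of all vectors
$e^{-\tau H}\Phi$. It commutes with $H$, and $\Pi\Phi=0$. We show that its range
is spanned by eigenvectors of $H$. By the preceding section this gives $\Pi=0$.

We work in $L^2(dy)$ and use exponential weights in the manner of \cite{CT}. For
$0\le\theta<1/2$ let $X_\theta$ be the space with the norm $\|\bs^{-\theta}f\|$.
It contains $\Phi$, which is now represented by $s\bs^{1/2}$. Since
$\bs^{-\theta}=e^{\theta y}s^{-\theta}$, Eqs.~(\ref{Hy}) and (\ref{R}) give
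\begin{equation}
\begin{split}
H_\theta&\equiv\bs^{-\theta}H\bs^{\theta}
=\kappa(p+i\theta)-(1+\eps)\ln s-R_\theta,\\
|R_\theta|&\le C\max(\bs,\bt)\,e^{-|\Delta|/4}.
\end{split}
\end{equation}
The difference $H_\theta-H$ is bounded. The function ${\rm Im}\,\psi(x+ip)$ is
strictly monotonic in $x>0$ for real $p\ne0$. So for $\theta>0$ the curve
${\cal C}_\theta=\{\kappa(p+i\theta):p\in\mathbb R\}$ meets the real axis only at
$p=0$. The value $\kappa(i\theta)$ decreases from $4-4\ln2$ at $\theta=0$ to $1$
at $\theta=1/2$.

First, for $E\notin{\cal C}_\theta$ the operator $H_\theta-E$ has a closed range
and a finite-dimensional kernel. Otherwise there would be unit vectors $f_j$,
converging weakly to zero, with $(H_\theta-E)f_j\to0$. The expectation values of
$\kappa(p)$ and $-\ln s$ are then bounded. These functions grow for
$|p|\to\infty$ and $y\to-\infty$, respectively, so $f_j\to0$ in norm on every
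half-line $y<L$. In particular $R_\theta f_j\to0$. Let $h_L(y)=h(y/L)$, where the
smooth function $h$ rises from 0 at $y=1$ to 1 at $y=2$. Its commutator with
$\kappa(p+i\theta)$ is $O(1/L)$. Hence $\|h_Lf_j\|\to1$ and
\[
{\rm dist}(E,{\cal C}_\theta)\le
\limsup_j\|(\kappa(p+i\theta)-E)h_Lf_j\|=O(1/L),
\]
which is a contradiction.

For $\theta=0$ this argument, together with wave packets moved to $y\to+\infty$,
shows that the essential spectrum of $H$ is $[4-4\ln2,\infty)$. By (\ref{lower}),
$H\ge1$ and 1 is not an eigenvalue. Thus $E_0=\inf{\rm spec}\,H>1$.

Next we take $E_*=\kappa(i\alpha)$, with $\alpha<1/2$ so close to $1/2$ that
$E_*<(1+E_0)/2$. Let $\alpha<\theta<1/2$, $g\in X_\theta$ and
$f=(H-E_*)^{-1}g\in L^2$. Then
\begin{equation}
(\kappa(p)-E_*)\,hf=hg+Bf,\qquad
B=[\kappa(p),h]+h\big((1+\eps)\ln s+R\big).
\end{equation}
By (\ref{R}), $e^{\beta y}B$ is bounded on $L^2$ for $0\le\beta\le3/5$. The
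Fourier transform of the right-hand side is therefore analytic in the strip
$0<{\rm Im}\,p<\theta$. In the closed strip $\kappa(p)-E_*$ has only the simple
zero $p=i\alpha$. By the Paley-Wiener theorem, $f\in X_\theta$ if and only if
\begin{equation}\label{ell}
\ell(g)\equiv\int dy\,e^{\alpha y}\,(hg+Bf)=0 .
\end{equation}
For $g=\Phi$ the first term grows like $(\frac12-\alpha)^{-1}$ as
$\alpha\to\frac12$. The second stays bounded, because
$\|f\|\le2\|\Phi\|/(E_0-1)$. We can thus fix $\alpha$ such that $\ell(\Phi)\ne0$,
and then fix $\theta\in(\alpha,\frac12)$.

Now consider the operator
\begin{equation}
{\cal T}(E):\ (f,\xi)\mapsto(H-E)f+\xi\,\Phi\ \in X_\theta ,
\end{equation}
where $\xi\in\mathbb C$ and $\bs^{-\theta}f$ lies in the domain of $H$. By
(\ref{ell}) it is bijective at $E=E_*$, with $\xi=\ell(g)/\ell(\Phi)$. Let
$\Omega$ be the connected component of $\mathbb C\setminus{\cal C}_\theta$ which
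contains the half-line $(\kappa(i\theta),\infty)$. It contains $E_*$ and the
whole spectrum of $H$. On $\Omega$ the operator ${\cal T}(E)$ is semi-Fredholm,
so its index is constant and equal to zero \cite{Kato}. By the analytic Fredholm
theorem \cite{GGK}, ${\cal T}(E)^{-1}g=(f_E,\xi_E)$ is meromorphic in $\Omega$.
Applying $\Pi$ we find, for nonreal $E$ away from the poles,
\begin{equation}
(H-E)^{-1}\Pi g=\Pi f_E .
\end{equation}
The right-hand side has no cut along the real axis. By Stone's formula the
spectral measure of $\Pi g$ is concentrated at the poles. Since $X_\theta$ is
dense in $L^2$, the range of $\Pi$ is spanned by eigenvectors. This completes the
proof that $\Phi$ is cyclic.

The first consequence concerns the initial values. The function $\GG(\tau)$ in
(\ref{limit}) is analytic for ${\rm Re}\,\tau>0$. If it vanishes on an interval,
$\varphi_d$ is orthogonal to all $e^{-\tau H}\Phi$ and is therefore zero. Thus:
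\begin{quote}\em
For every finite $N_c\ge2$ and inputs satisfying (\ref{class}) and
(\ref{profile}), the leading large-$n$ behaviour of the twist-3 moments of $g_2$
on any interval of $Q^2>Q_0^2$ determines the whole function $d(s)$.
\end{quote}
At $N_c=\infty$ the same data determine only the number $\int ds\,d(s)/\bs$.

There is also an operator version, which needs no assumption on $D$. Given a
polynomial $P$ and $\delta>0$, there are finitely many $\tau_i$ in any prescribed
interval of positive $\tau$, and coefficients $c_i$, such that
\begin{equation}
\Big\|P-\sum_ic_i\,e^{-\tau_iH_N}\Phi_N\Big\|<\delta
\end{equation}
for all large $N$. Neither $\tau_i$ nor $c_i$ depends on $N$. This follows from
cyclicity and (\ref{strong}).

The second consequence concerns closed equations. The spectral measure of $H_N$
in the state $\Phi_N$ is carried by the anomalous dimensions which contribute to
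$G_N$. It converges weakly to the spectral measure of $H$ in the state $\Phi$,
and the support of the latter is the whole spectrum because $\Phi$ is cyclic.
Hence:
\begin{quote}\em
For every finite $N_c\ge2$, every open interval in $(4-4\ln2,\infty)$ and all
sufficiently large odd $n$, the $n$-th moment of $g_2$ contains an anomalous
dimension $N_c(\lambda_N+E)$ with $E$ in that interval.
\end{quote}
A linear system of $r$ leading order GLAP equations produces at most $r$
anomalous dimensions in each moment. So no finite system with input-independent
kernels contains the nonsinglet twist-3 part of $g_2$. The same is true in the
limit $x_{Bj}\to1$ itself, since such a system would confine the vectors
$e^{-\tau H}\Phi$ to a finite-dimensional space.

The uniqueness statement has limitations. It concerns the leading power of
$1-x_{Bj}$ and the edge $|x_3|=1$; we have not proved that $g_2$ determines $D$ in
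the whole hexagon. Condition (\ref{class}) requires that $D$ vanishes on the
other edges at least as fast as on this one. The ansatz of \cite{VPR} satisfies
it when its gluon exponent is not smaller than its quark exponent, which is not
the case for the fitted values. Moreover, the inversion of a Laplace transform is
unstable, and the signal is of order $1/N_c^2$.

Finally, we estimate this signal. In the normalized state $\Phi$ the function
$\omega$ has the mean value and variance
\begin{equation}
\bar\omega=\frac{\pi^2}3-3,\qquad
\sigma^2=4\Big[\frac{\pi^2}6-\zeta(3)-\Big(\frac{\pi^2}6-1\Big)^2\Big]<(0.33)^2,
\end{equation}
where $\zeta(3)=\sum_{j\ge1}j^{-3}$. From (\ref{HPhi}), $H\ge1$ and the spectral
theorem we obtain
\begin{equation}
\big|\GG(\tau)-e^{-\tau(1+\bar\omega/N_c^2)}\GG(0)\big|
\le\frac{\sigma}{N_c^2}\,\tau e^{-\tau}\,\|\Phi\|\,\|\varphi_d\| .
\end{equation}
The exponent on the left corresponds to the anomalous dimension
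$4C_F(\ln N+\gamma_E)-C_F-(2-\pi^2/3)/N_c$ of the improved kernel of
\cite{BKM1,BKM2}. For $\tau\to0$ the constant $\sigma$ is sharp, and any other
exponent gives a larger one. In this sense that kernel is the best single GLAP
kernel for $x_{Bj}\to1$ at every $N_c$.

\end{document}
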